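\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{prop-defn}[thm]{Proposition--Definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\map}{\rightarrow}

\title{Limits of semiquasihomogeneous singularities}
\author{Claude}
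\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By a theorem of Varchenko, a semiquasihomogeneous hypersurface singularity remains semiquasihomogeneous under small deformations with constant Milnor number. We consider the opposite passage, to the limit of a $\mu$-constant family, in any number of variables. We show that semiquasihomogeneity survives for all Brieskorn--Pham weights and, for arbitrary given weights of the variables, in all but finitely many degrees. This determines the $\mu$-homotopy classes of these singularities.
\end{abstract}

\section{Introduction}

An isolated hypersurface singularity $f$ is semiquasihomogeneous if, for some choice of coordinates and of weights for them, the terms of $f$ of lowest weight already have an isolated critical point. A single weighted blowup then resolves $f$ up to quotient singularities, and the Milnor number $\mu$ is a function of the weights. Varchenko proved that every small deformation of $f$ with constant Milnor number is again semiquasihomogeneous, with the same weights \cite{V2}. Thus these singularities form an open subset of their $\mu$-homotopy class, that is, of the set of all singularities which can be joined to $f$ by a $\mu$-constant family.

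The problem is whether they form the whole class. Equivalently, if $f_t$ is a $\mu$-constant family and $f_t$ is semiquasihomogeneous for $t \neq 0$, must $f_0$ be semiquasihomogeneous? The difficulty is that the coordinates which exhibit the weights of $f_t$ depend on $t$ and may have no limit. For instance, $tz+xy$ is a coordinate only when $t \neq 0$.

We give a positive answer for every Brieskorn--Pham singularity $x_1^{k_1}+\cdots+x_n^{k_n}$, and for a larger class defined by a divisibility condition on the weights. For arbitrary weights of the variables we give a positive answer in all but finitely many degrees. We do not settle the remaining degrees, and our bound on them is not explicit.

In the cases covered, every $\mu$-constant family meeting the class has a simultaneous weighted blowup, and every member of the class has a smooth $\mu$-constant stratum. Hertling's moduli space of the class \cite{He} is irreducible, and contains only the singularities whose moduli were described in \cite{GHP}.

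In three variables the topological types of quasihomogeneous singularities are well understood \cite{XY}. In higher dimension the topological type does not even determine the multiplicity \cite{OAI}, and we know of no general result on our problem. Particular classes are treated in \cite{He}, among them the Brieskorn--Pham singularities with pairwise coprime exponents, whose principal part has no moduli. The equimultiplicity theorems of Greuel \cite{Gr} and O'Shea \cite{OS}, like Varchenko's theorem, assume that the special member is quasihomogeneous. Fern\'andez de Bobadilla and Pe{\l}ka have since proved that every $\mu$-constant family is equimultiple \cite{FP}. We use their theorem only to control the quadratic terms.

We construct the coordinates by differentiating the equation. This is the method of maximal contact, in its weighted form (cf.\ \cite{ATW}). Lefschetz numbers of the monodromy, whose relation to the multiplicity is due to A'Campo \cite{AC}, show that enough coordinates arise in this way. The case of large degree is reduced to the Brieskorn--Pham case by Grothendieck's connectedness theorem and the minimal model program.

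\section{The Main Result}

\begin{notn}
A \emph{singularity} is a germ $f \colon (\bC^n,0) \map (\bC,0)$ with an isolated critical point. We write $\mu(f)$ for its Milnor number and $\Lambda_m(f)$ for the Lefschetz number of the $m$th power of its monodromy. Our references are \cite{AGV} for singularity theory and \cite{KM} for birational geometry.

Throughout, $a=(a_1,\ldots,a_n)$ is a vector of positive integers with no common factor, ordered so that $a_1 \ge \cdots \ge a_n$, and $A=a_1+\cdots+a_n$. The degree $d$ is an integer satisfying the usual normalisation $d \ge 2a_1$.
\end{notn}

\begin{defn}
A singularity $f$ is \emph{semiquasihomogeneous of type $(a,d)$} if there are coordinates $x_1,\ldots,x_n$ with the following property. When $x_i$ is given weight $a_i$, every monomial of $f$ has weight at least $d$, and the part of weight $d$ has an isolated critical point.
\end{defn}

For such a singularity we have, by \cite{MO},
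\begin{equation}\label{eq-MO}
\mu(f)=\prod_{i=1}^n \Bigl(\frac{d}{a_i}-1\Bigr), \qquad
1-\Lambda_m(f)=\prod_{d \mid ma_i} \Bigl(1-\frac{d}{a_i}\Bigr).
\end{equation}

\begin{defn}
Two singularities are \emph{$\mu$-homotopic} if they are joined by a family $f_t$, $t \in [0,1]$, of singularities with constant Milnor number whose Taylor coefficients are continuous in $t$.
\end{defn}

Varchenko's theorem is usually stated for quasihomogeneous polynomials (\cite{V2}; \cite{AGV}, vol.~II, \S 14). The form below follows by openness of versality, since $\epsilon^{-d}f(\epsilon^{a_1}x_1,\ldots,\epsilon^{a_n}x_n)$ is a small deformation of the principal part of $f$.

\begin{thm}\label{thm-var}
Let $f$ be semiquasihomogeneous of type $(a,d)$. Then all small members of a holomorphic $\mu$-constant deformation of $f$ over a reduced base are semiquasihomogeneous of type $(a,d)$, in coordinates which depend holomorphically on the parameter.
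\end{thm}

Our result is the following.

\begin{thm}\label{mainthm}
There is an integer $d_0$, depending only on $A$, with the following property. Let $f$ be semiquasihomogeneous of type $(a,d)$, and suppose that one of these conditions holds:
\begin{enumerate}
\item $a_i$ divides $d$ whenever $a_i>2a_n$.
\item $d>d_0$.
\end{enumerate}
Then a singularity is $\mu$-homotopic to $f$ if and only if it is semiquasihomogeneous of type $(a,d)$.

In particular, in a holomorphic $\mu$-constant family over a connected reduced base which has $f$ as a member, all members are semiquasihomogeneous of type $(a,d)$. Locally on the base, the coordinates may be chosen to depend holomorphically on the parameter.
\end{thm}

\section{Proof of the Main Result}

\begin{notn}
Let $0 \in T$ be a point of a smooth affine curve, which we shrink when necessary. Let $R=\cO_{T,0}$, with uniformiser $t$ and fraction field $K$. The reduction of $g \in R[[x]]$ modulo $t$ is written $g_0$. \emph{Coordinates over $R$} (or over $K$) are $n$ generators of the ideal $\fm=(x_1,\ldots,x_n)$ of $R[[x]]$ (or of $K[[x]]$).

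Given coordinates $y$ over $K$, let $v_y(g)$ be the least weight of a monomial in the expansion of $g$, where $y_i$ has weight $a_i$. We call $v=v_y$ a \emph{valuation of weight $a$}, and we say that the coordinates $y$ are \emph{adapted} to $v$. We say that $v$ \emph{extends} if it has adapted coordinates over $R$.
\end{notn}

We shall use the following observation several times.
\begin{equation}\label{eq-rec}
\mbox{Coordinates $z$ over $K$ with $v(z_i) \ge a_i$ for all $i$ are adapted to $v$.}
\end{equation}
Indeed, for each $\lambda$ the ideal $\{v_z \ge \lambda\}$ is contained in $\{v \ge \lambda\}$, and the two ideals have the same finite codimension.

Fix $(a,d)$, put $\mu=\prod(d/a_i-1)$, and choose $k>\max(\mu,d)$. In the space of polynomials in $\fm^2$ of degree at most $k$, let $M$ be the locally closed set where the Milnor number equals $\mu$. Let $Z \subset M$ consist of those which are semiquasihomogeneous of type $(a,d)$.

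\begin{prop-defn}\label{degen}
Let $f_0 \in M$ lie in the closure of $Z$. Then there are a curve $0 \in T$, a valuation $v$ of weight $a$, and $F \in R[[x]]$ with $F_0=f_0$, such that:
\begin{enumerate}
\item $v(F)=d$.
\item In adapted coordinates, the part of $F$ of weight $d$ has an isolated critical point (over $\bar{K}$).
\item $\mu(F_0)=\prod(d/a_i-1)$.
\end{enumerate}
We call a pair $(v,F)$ with these properties a \emph{$\mu$-constant degeneration of degree $d$}.
\end{prop-defn}

\begin{proof}
Let $H$ be the group of $k$-jets of coordinate changes, and let $Z^{\circ} \subset Z$ consist of the polynomials which are semiquasihomogeneous in the given coordinates. Then $Z$ is the image of the irreducible variety $H \times Z^{\circ}$. So there is a morphism $T \setminus \{0\} \map H \times Z^{\circ}$ whose composite with the map to $Z$ has limit $f_0$ at $0$. The composite gives $F$. The first component gives coordinates $y$ over $K$, and we take $v=v_y$.
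\end{proof}

By finite determinacy the three conditions depend only on a sufficiently high jet of $F$. So we may always truncate $F$ and regard it as a $\mu$-constant family of polynomials $F_t$, with $F_t$ semiquasihomogeneous of type $(a,d)$ for $t \ne 0$.

Put $I_{\lambda}=\{g \in R[x] \mid v(g) \ge \lambda\}$, and let $W_{\lambda} \subset \bC[x]$ be its reduction modulo $t$. Note that $W_{\lambda} \supset \fm^{\lambda}$, and that $R[x]/I_{\lambda}$ is a finite free $R$-module. The \emph{limit algebra} of $v$ is
$$\bigoplus_{\lambda \ge 0} W_{\lambda}/W_{\lambda+1}=\bigoplus_{\lambda \ge 0} (I_{\lambda}/I_{\lambda+1}) \otimes_R \bC.$$
Theorem~\ref{mainthm} is a consequence of the next three theorems. In each of them $(v,F)$ is a $\mu$-constant degeneration of degree $d$.

\begin{thm}\label{thm-div}
If $a_i$ divides $d$ whenever $a_i>2a_n$, then $v$ extends.
\end{thm}

\begin{thm}\label{thm-transfer}
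If the limit algebra of $v$ is generated in degrees less than $d$, then $v$ extends.
\end{thm}

\begin{thm}\label{thm-bound}
If $n \ge 2$ and $d>A$, then the limit algebra of $v$ is generated in degrees at most $D$, where $D$ depends only on $A$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Take $d_0=\max(A,D)$, and note that condition (1) is automatic if $n=1$. Let $f_0 \in M$ lie in the closure of $Z$, and let $(v,F)$ be as in \ref{degen}. By the three theorems $v$ extends. Reducing adapted coordinates modulo $t$ and truncating them, we obtain coordinates in which every monomial of $f_0$ has weight at least $d$. Let $P$ be the part of weight $d$.

The function $(\partial_i f_0)(u_1^{a_1},\ldots,u_n^{a_n})$ has multiplicity at least $d-a_i$. The intersection number of these $n$ functions is $\mu \prod a_i=\prod (d-a_i)$. By \cite{Fu}, Corollary~12.4, their multiplicities are exactly $d-a_i$, and their initial forms have no common zero other than the origin. These initial forms are $(\partial_iP)(u_1^{a_1},\ldots,u_n^{a_n})$. So $P$ has an isolated critical point and $f_0 \in Z$.

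Thus $Z$ is closed in $M$. It is open by Theorem~\ref{thm-var}, and it is path connected, being the image of $H \times Z^{\circ}$. A $\mu$-homotopy gives a path in $M$ on taking $k$-jets. Moreover, a singularity with Milnor number $\mu$ is $\mu$-homotopic to its $k$-jet, and is semiquasihomogeneous of type $(a,d)$ exactly when this jet lies in $Z$. This proves the first assertion. The second now follows from Theorem~\ref{thm-var}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-div}]
Call $j$ a \emph{break} if $j=0$, $j=n$, or $a_j>a_{j+1}$. Suppose that $j<n$ is a break, and that $x$ are coordinates over $R$ with $v(x_i) \ge a_i$ for $i \le j$. We produce such coordinates for a larger break. Starting from $j=0$ we eventually reach $j=n$, and then $v$ extends by (\ref{eq-rec}).

We first estimate the effect of differentiation on $v$. Let $y$ be adapted coordinates over $K$. For $i \le j$ we have $v(x_i)>a_{j+1}$, so the linear part of $x_i$ is a combination of those of $y_1,\ldots,y_j$. Hence $x_1,\ldots,x_j,y_{j+1},\ldots,y_n$ are coordinates over $K$. For $l>j$, setting $x_1=\cdots=x_j=0$ in $y_l$ changes it by an element of value greater than $a_l$. By (\ref{eq-rec}) we may therefore assume that
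$$y_i=x_i \quad (i \le j), \qquad y_l \in K[[x_{j+1},\ldots,x_n]] \quad (l>j).$$
Then $\partial/\partial x_i=\partial/\partial y_i$ for $i \le j$, and for $i>j$ the derivation $\partial/\partial x_i$ is a combination of the $\partial/\partial y_l$ with $l>j$. Writing $u_i=\max(a_i,a_{j+1})$, we obtain
\begin{equation}\label{eq-der}
v(\partial_x^{\alpha}F) \ge d-\langle u,\alpha \rangle
\end{equation}
for every multi-index $\alpha$. In particular, every monomial in the $x$-expansion of $F$ has $u$-weight at least $d$.

Suppose that $a_{j+1} \le 2a_n$. For $l>j$, let $\ell_l$ be the linear part of $y_l$. Since $v \ge 2a_n$ on $\fm^2$, we have $v(\ell_l) \ge a_l$. As $R$ is a discrete valuation ring, the $R$-module of linear forms in $x_{j+1},\ldots,x_n$ has a basis $x'_{j+1},\ldots,x'_n$ with $x'_i$ in the $K$-span of $\ell_{j+1},\ldots,\ell_i$. Then $v(x'_i) \ge a_i$, and we have reached the break $n$.

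Suppose now that $a_{j+1}>2a_n$, and let $j+r$ be the next break. By hypothesis $k_i=d/a_i$ is an integer for $i \le j+r$. Put $m=k_{j+1}$. Let $P$ be the part of $F_0$ of $u$-weight $d$, and write
$$P=\sum_{\gamma} x_1^{\gamma_1} \cdots x_j^{\gamma_j}\,P_{\gamma}(x_{j+1},\ldots,x_n).$$
Each $P_{\gamma}$ is a homogeneous form. Let $L$ be the span of all the linear forms which occur as iterated partial derivatives of the $P_{\gamma}$, and let $q=\dim L$. Each $P_{\gamma}$ is a polynomial in the elements of $L$. The linear forms in question are multiples of $\partial_x^{\alpha}P|_{x_1=\cdots=x_j=0}$, where $\langle u,\alpha\rangle=d-a_{j+1}$. Choose $q$ such $\alpha$ giving a basis of $L$, and let $z_1,\ldots,z_q \in R[[x]]$ be the corresponding derivatives $\partial_x^{\alpha}F$.

By (\ref{eq-der}) we have $v(z_i) \ge a_{j+1}$. Modulo $(t,x_1,\ldots,x_j)+\fm^2$, the $z_i$ give the chosen basis of $L$. So $x_1,\ldots,x_j,z_1,\ldots,z_q$ are part of a system of coordinates over $R$. Their linear parts lie in the span of those of $y_1,\ldots,y_{j+r}$, so $q \le r$. It remains to prove that $q=r$.

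Assume first that $m \ge 3$. For general $c \in \bC$, consider
$$G=F+c\,(x_1^{k_1}+\cdots+x_j^{k_j}+z_1^m+\cdots+z_q^m).$$
Then $v(G)=d$, and the part of $G$ of weight $d$ has an isolated critical point, because this holds for $c=0$. Semicontinuity in $c$ gives $\mu(G_0) \le \mu$, and semicontinuity in $t$ gives $\mu(G_0) \ge \mu$. So $(v,G)$ is a $\mu$-constant degeneration. The homological monodromy is constant in a $\mu$-constant family, in every dimension (\cite{LR}; see \cite{He}, Theorem~2.2). Since $ma_i<d$ for $i>j+r$, formula (\ref{eq-MO}) gives
$$1-\Lambda_m(G_0)=(1-m)^r\prod_{i \le j,\ k_i \mid m}(1-k_i).$$

We compute the same number in a second way. Make a linear change over $\bC$ so that the chosen basis of $L$ is $x_{j+1},\ldots,x_{j+q}$. Every monomial of $G_0$ has $u$-weight at least $d$, and the part of $u$-weight $d$ is
$$P+c\,(x_1^{k_1}+\cdots+x_j^{k_j}+x_{j+1}^m+\cdots+x_{j+q}^m).$$
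This is a polynomial in $x_1,\ldots,x_{j+q}$, with an isolated critical point for general $c$. By Lemma~\ref{lefschetz},
$$1-\Lambda_m(G_0)=(1-m)^q\prod_{i \le j,\ k_i \mid m}(1-k_i).$$
Thus $(1-m)^{r-q}=1$, and so $q=r$.

Finally let $m=2$. Then $j=0$, and $q$ is the rank of the Hessian of $F_0$. For $t \neq 0$, the quadratic part of $F_t$ is a form in the $r$ variables of weight $d/2$. It has rank $r$, since a vector in its kernel would be a critical point of the principal part. If $q=n$ we are done. Otherwise, the splitting lemma with parameters writes $F_t$ as a sum of $q$ squares and a $\mu$-constant family $h_t$ in the other variables, with $h_0 \in \fm^3$. Every $\mu$-constant family has constant multiplicity (\cite{FP}, Theorem~1.1). So $h_t \in \fm^3$, and again $q=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-transfer}]
We construct a $\mu$-constant degeneration $(v,G)$, with the same valuation $v$, whose degree is divisible by all the $a_i$. The result then follows from Theorem~\ref{thm-div}. We may assume that $F \in R[x]$.

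By Nakayama's lemma there are elements $\phi_j \in I_{b_j}$, for $j=1,\ldots,N$, with $0<b_j<d$, whose classes generate the $R$-algebra $\bigoplus I_{\lambda}/I_{\lambda+1}$. We include $x_1,\ldots,x_n$ among them, with $b_j=1$. Every element of $I_{\lambda}$ is then a polynomial in the $\phi_j$ whose monomials have $b$-weight at least $\lambda$. Indeed, by subtracting such polynomials we can move it into $I_{\lambda a_1} \subset \fm^{\lambda}$, where the claim is clear. Hence
$$\bigoplus_{\lambda \in \bZ} I_{\lambda}s^{-\lambda}=R[s,z_1,\ldots,z_N], \qquad z_j=s^{-b_j}\phi_j.$$
This ring defines a variety $\cX \subset \bC^N \times B$, where $B=\bC_s \times T$. The function $s^{-d}F$ on $\cX$ is the restriction of a polynomial $\tilde{F} \in R[s,z]$ whose monomials in $z$ have $b$-weight at least $d$. As $b_j<d$, it has no terms of degree $0$ or $1$ in $z$.

Put $B^{\circ}=B \setminus \{(0,0)\}$. For $s \neq 0$, the fibre of $\cX$ over $(s,t)$ is $\bC^n$ with coordinates $x$, and $\tilde{F}$ restricts to $s^{-d}F_t$. Setting $s=0$ and tensoring with $K$ gives the graded ring of $v$, which is a polynomial ring over $K$. So, after shrinking $T$, the fibre over $(0,t)$ with $t \ne 0$ is also an affine space, and $\tilde{F}$ restricts on it to the principal part of $F_t$. Thus $\cX$ is smooth over $B^{\circ}$, and on every fibre over $B^{\circ}$ the function $\tilde{F}$ has Milnor number $\mu$ at $z=0$.

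Let $\cC \subset \bC^N_z \times \bC^N_p \times B$ be the closure of the union of the conormal bundles of the fibres over $B^{\circ}$. It is irreducible of dimension $N+2$. For every integer $e$ it is invariant under the action $\rho_e$ of $\bC^{\times}$ in which $z_j,p_j,s,t$ have weights $b_j,e-b_j,-1,0$. Let $\cC_0$ be its fibre over $(0,0)$, and let $o$ be the point $z=p=s=t=0$.

We claim that $\dim \cC_0 \le N$. First, the normalisation $\cC'$ of $\cC$ has a single point $o'$ over $o$. To see this, grade the coordinate rings by $\rho_d$. Since $z_j$ and $p_j$ have positive degree, $\cO(\cC)$ and $\cO(\cC)[s^{-1}]$ have the same part of degree zero. The second ring is normal, so $\cO(\cC')$ lies between them and also has this part of degree zero. The points over $o$ are fixed by $\rho_d$, and fixed points are separated by functions of degree zero. So there is only one.

Let $\Sigma \subset \cC'$ be defined by the $N$ equations $p_j=\partial\tilde{F}/\partial z_j$. Over $B^{\circ}$ this is the locus of critical points of $\tilde{F}$ on the fibres of $\cX$. It contains the section $z=p=0$ over $B^{\circ}$. This section is open in $\Sigma$, because a critical point with constant Milnor number does not split. Its closure is therefore a component of $\Sigma$ which meets the other components at most in $o'$.

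Grothendieck's connectedness theorem says that the quotient of a complete local domain of dimension $N+2$ by $N$ elements of its maximal ideal has connected punctured spectrum (\cite{SGA}, XIII, 2.1). It applies at $o'$ because $\cC'$ is normal. So no other component of $\Sigma$ passes through $o'$. Hence the $N$ equations cut out $o'$ as an isolated point of the fibre $s=t=0$, and $\cC_0$ has dimension at most $N$ at $o$. Every component of $\cC_0$ contains $o$, as $\rho_d$ contracts $\cC_0$ to $o$. The claim follows.

Every component of $\cC \cap (s=0)$ has dimension $N+1$. By the claim, $\cC \cap (s=0)$ is therefore the closure of its part over $t \neq 0$, whose fibres are Lagrangian for $\omega=\sum dp_j \wedge dz_j$. Take a resolution of $\cC \cap (s=0)$ on which the components of $(t=0)$ are smooth. There $\omega \wedge dt=0$. At a general point of such a component $t$ is a power of a local coordinate, so $\omega$ restricts to zero on the component. It follows that every subvariety of $\cC_0$ is isotropic.

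Let $e$ be a large common multiple of the $a_i$ and the $b_j$, put $e_j=e/b_j$, and consider
$$\tilde{G}=c_1z_1^{e_1}+\cdots+c_Nz_N^{e_N}$$
for general $c \in \bC^N$. Let $\Sigma_G \subset \cC$ be defined by $p_j=\partial \tilde{G}/\partial z_j$ for all $j$. We show that $\Sigma_G \cap \cC_0=\{o\}$. At any other point of this intersection the set $J=\{j \mid z_j \neq 0\}$ is nonempty, and the point lies in
$$\cC_J=\{(z,p) \in \cC_0 \mid z_j \neq 0 \mbox{ for } j \in J,\ \ z_j=p_j=0 \mbox{ for } j \notin J\}.$$
This set is isotropic in $T^*\bC^J$, so it has dimension at most $|J|$. The map $\cC_J \map \bC^J$ with components $p_j/(e_jz_j^{e_j-1})$ is constant on the orbits of $\rho_e$, so it is not dominant. Its image therefore misses $(c_j)_{j \in J}$ for general $c$, as required.

By compactness there is $\delta>0$ such that $\Sigma_G$ has no point with $|(z,p)|=1$ and $|s|,|t| \le \delta$. Now $\Sigma_G$ is invariant under $\rho_e$, and acting by a real number greater than $1$ increases $|(z,p)|$ and decreases $|s|$. So $\Sigma_G$ has no point with $0<|(z,p)| \le 1$ and $|s|,|t| \le \delta$.

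Put $G=\sum c_j\phi_j^{e_j} \in I_e$. Taking $s=0$ and $t \neq 0$, we see that the part of $G$ of weight $e$ has an isolated critical point. Taking $s=\delta$, we see that for small $t$ the origin is the only critical point of $G_t$ in a fixed neighbourhood. Hence $\mu(G_0)=\mu(G_t)$, and $(v,G)$ is a $\mu$-constant degeneration of degree $e$.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{thm-transfer} does not use the normalisation $d \ge 2a_1$. Example~\ref{ex-morse} shows that an argument which dispenses with the hypothesis on generators would have to use it.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-bound}]
We first show that the ideals $W_{\lambda}$ are defined by divisors over $0 \in \bC^n$ of log discrepancy $A$. We may assume that $F \in R[x]$.

For $t \neq 0$, the log canonical threshold of $F_t$ at the origin is $A/d$ (\cite{Ko}, \S 8). The threshold is constant in $\mu$-constant families (\cite{V1}; \cite{Ko}, \S 9), so $\lct(F_0)=A/d$. Let $X=(t=0)$ and $\Delta=(F=0)$ in $\bC^n \times T$. By inversion of adjunction (\cite{KM}, Theorem~5.50), on a neighbourhood $U$ of the origin the pair $(U,X+c\Delta)$ is plt for $0 \le c<A/d$, and hence log canonical for $c=A/d$.

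The valuation $v$ is the order along a divisor $E$ over $U$, with centre $\{0\} \times T$. Its log discrepancy with respect to $(U,X+c\Delta)$ is $A-cd$. Choose a rational $c<A/d$ with $A-cd<1$. By \cite{BCHM}, Corollary~1.4.3, there is a projective birational morphism $\pi \colon Y \map U$, with $Y$ $\bQ$-factorial, whose only exceptional divisor is $E$. As $U$ is smooth, $E$ is the whole exceptional locus and $-E$ is $\pi$-ample.

The Cartier divisor $Y_0=\pi^*X$ is the strict transform of $X$. The pair $(Y,Y_0)$ is plt, so $Y$ is klt and $Y_0$ is normal. In particular $Y$ is smooth at the codimension one points of $Y_0$. The pair $(Y,Y_0+E)$ is log canonical, so $E_0=E|_{Y_0}$ is reduced. By adjunction, each component $E_i$ of $E_0$ has log discrepancy $A$ over $X$.

We compare the ideals on $U$ and on $X$ by a vanishing theorem, as in the proof of \cite{Ha}, Theorem~3.3. The sheaf $\cO_Y(-\lambda E)$ is Cohen--Macaulay (\cite{KM}, Corollary~5.25). So multiplication by $t$ gives an exact sequence
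$$0 \map \cO_Y(-\lambda E) \map \cO_Y(-\lambda E) \map \cO_{Y_0}(-\lambda E_0) \map 0.$$
For $\lambda \ge 0$ the divisor $-\lambda E-K_Y \equiv -(\lambda+A-1)E$ is $\pi$-ample. Hence $R^1\pi_*\cO_Y(-\lambda E)=0$ by Kawamata--Viehweg vanishing, and
\begin{equation}\label{eq-W}
W_{\lambda}=\{g \in \bC[x] \mid \ord_{E_i}(g) \ge \lambda \mbox{ for all } i\}.
\end{equation}

Next we replace $F_0$ by an ideal whose size does not depend on $d$, using an argument of \cite{ELS}. Let $\fj$ be the multiplier ideal of $F_0$ at the origin with exponent $(A^2+A)/d$. Since $\ord_{E_i}(F_0) \ge d$, every element of $\fj$ has order greater than $A^2$ along each $E_i$. So $\fj \subset W_{A^2}$ by (\ref{eq-W}). The subadditivity theorem \cite{DEL} gives
$$F_0^{A^2+A} \in \fj^{\,d} \subset W_{A^2}^{\,d},$$
and therefore
$$\lct(W_{A^2}) \ge \frac{d}{A^2+A}\,\lct(F_0)=\frac{1}{A+1}.$$

Fix a rational number $\kappa$, depending only on $A$, with $(A-1)/A^2<\kappa<1/(A+1)$. The pair $(\bC^n,W_{A^2}^{\kappa})$ is klt, and each $E_i$ has log discrepancy at most $A-\kappa A^2<1$ with respect to it. Since $W_{A^2} \supset \fm^{A^2}$ and $n \le A$, the result follows from (\ref{eq-W}) and Lemma~\ref{uniform}.
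\end{proof}

\begin{lem}\label{lefschetz}
Let $0 \le p \le n$, and let $2 \le k_1 \le \cdots \le k_n \le m$ be integers with $k_i=m$ for $i>p$. Give $x_i$ the weight $1/k_i$. Let $g$ be a polynomial whose monomials have weight at least $1$. Suppose that its part $P$ of weight $1$ lies in $\bC[x_1,\ldots,x_p]$ and has an isolated critical point in $\bC^p$. Then
$$1-\Lambda_m(g)=\prod_{i \le p,\ k_i \mid m}(1-k_i).$$
\end{lem}

\begin{proof}
By a theorem of Denef and Loeser (\cite{DL}, Theorem~1.1), $\Lambda_m(g)$ is the Euler characteristic of
$$S=\{\gamma \in (\tau\bC[\tau]/\tau^{m+1})^n \mid g(\gamma)=\tau^m\}.$$
For $\gamma \in S$, the integer $\beta=\min_i k_i\ord(\gamma_i)$ is at most $m$. Let $S_{\beta} \subset S$ be the subset on which it takes a given value.

Let $V_{\beta} \subset \bC^n$ be the subspace defined by $x_i=0$ for $k_i \nmid \beta$. If $k_i \nmid \beta$, then $\partial_iP$ vanishes on $V_{\beta}$, because its weight $1-1/k_i$ is not a multiple of $1/\beta$. Hence the restriction of $P$ to $V_{\beta} \cap \bC^p$ has no critical point other than the origin.

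For $\gamma \in S_{\beta}$, write $\gamma_i=\sum_{l \ge \beta/k_i}c_{i,l}\tau^l$, and call $l-\beta/k_i$ the \emph{excess} of $c_{i,l}$. The coefficients of excess zero form a nonzero vector $\xi \in V_{\beta}$. The coefficient of $\tau^{\beta}$ in $g(\gamma)$ is $P(\xi)$. For $1 \le e \le m-\beta$, the coefficient of $\tau^{\beta+e}$ is
\begin{equation}\label{eq-lin}
\sum_{k_i \mid \beta}\partial_iP(\xi)\,c_{i,\,e+\beta/k_i}+(\mbox{a polynomial in coefficients of excess less than } e).
\end{equation}

Suppose that $\beta<m$. Then $V_{\beta} \subset \bC^p$, and $\gamma \mapsto \xi$ maps $S_{\beta}$ to $\{\xi \in V_{\beta} \mid \xi \ne 0,\ P(\xi)=0\}$. The linear form in (\ref{eq-lin}) is nonzero. So we can solve the remaining equations for $e=1,\ldots,m-\beta$ in turn, and every fibre is an affine space. The base has an action of $\bC^{\times}$ without fixed points. Hence $\chi(S_{\beta})=0$.

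The set $S_m$ is the product of an affine space and the Milnor fibre $(P=1) \subset V_m \cap \bC^p$. By the formula for $\mu$ in (\ref{eq-MO}), its Euler characteristic is $1-\prod(1-k_i)$, the product being over $i \le p$ with $k_i \mid m$. If there is no such $i$, then $S_m$ is empty and the formula still holds.
\end{proof}

\begin{lem}\label{uniform}
Fix integers $n \ge 2$ and $N$, and a rational number $\kappa>0$. There is an integer $D$ with the following property. Let $\fa \subset \bC[x]$ be an ideal containing $\fm^N$ such that $(\bC^n,\fa^{\kappa})$ is klt. Let $\{E_i\}$ be a nonempty set of divisors over the origin which have log discrepancy less than $1$ with respect to this pair, and define $W_{\lambda}$ by (\ref{eq-W}). Then $\bigoplus W_{\lambda}/W_{\lambda+1}$ is generated in degrees at most $D$.
\end{lem}

\begin{proof}
This is a spreading out argument of a familiar kind (cf.\ \cite{BLX}). The ideals containing $\fm^N$ form a scheme of finite type. By Noetherian induction it is enough to find a bound which holds on a dense open subset of a given irreducible subvariety $S$. We may replace $S$ by any smooth affine variety which is \'etale over it.

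Take a log resolution $\phi \colon V \map \bC^n \times S$ of the universal ideal which is an isomorphism outside $\{0\} \times S$. Let $\cE_j$ be its exceptional divisors, and let $l_j$ be their log discrepancies with respect to the pair. We may assume that the generic fibre is klt, since otherwise no general fibre is. We may also assume that the $\cE_j$ with $l_j<1$ are disjoint (\cite{KM}, Proposition~2.36). After changing $S$, the map $\phi$ is a log resolution on every fibre, and each $\cE_j \map S$ is surjective with irreducible fibres. On any fibre, the divisors of log discrepancy less than $1$ are then the restrictions of the $\cE_j$ with $l_j<1$. So there are finitely many choices for $\{E_i\}$. Fix one, and let $\cE$ be the sum of the corresponding $\cE_j$.

We show that the algebra
$$\cB=\bigoplus_{\lambda \in \bZ}H^0(V,\cO_V(-\lambda\cE))\,s^{-\lambda}$$
is finitely generated. The universal ideal pulls back to a globally generated line bundle on $V$. Let $H$ be a general effective $\bQ$-divisor in its class, with small coefficients. For small rational $\epsilon>0$ put
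$$\Gamma=\kappa H+\sum_{l_j<1}(1-l_j)\cE_j-\epsilon\cE.$$
Then $\Gamma$ is effective, $(V,\Gamma)$ is klt, and
$$K_V+\Gamma \sim_{\bQ} \sum_{l_j>1}(l_j-1)\cE_j-\epsilon\cE.$$
The first sum is $\phi$-exceptional and has no component in common with $\cE$. So the ring of $K_V+\Gamma$ and the part of $\cB$ of nonnegative degree have a common Veronese subring. The former is finitely generated by \cite{BCHM}, Theorem~1.2, and hence so is $\cB$.

Blow up $V \times \bC_s$ along $\cE \times \{0\}$. The ring $\cB$ is the intersection of $\cO(\bC^n \times S)[s,s^{-1}]$ with the valuation rings of the exceptional divisors of this blowup. So $\cB$ is normal, and each component of $(s=0) \subset \Spec \cB$ is one of these divisors. For general $b \in S$ the fibre $\Spec \cB_b$ is normal and irreducible, and the components of $(s=0)$ on it are the fibres of the same divisors. It follows that $\cB_b$ contains the algebra $\bigoplus W_{\lambda}s^{-\lambda}$ attached to the point $b$. Conversely, the generators of $\cB$ restrict to elements of this algebra. So the two are equal, and $\bigoplus W_{\lambda}/W_{\lambda+1}=\cB_b/(s)$ is generated by the images of a fixed finite set of homogeneous elements.
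\end{proof}

\section{Examples}

We illustrate the range of Theorem~\ref{mainthm}, and then give two families in which the valuation does not extend.

\begin{ex}
Condition (1) holds for $x_1^{k_1}+\cdots+x_n^{k_n}$ with arbitrary exponents $k_i \ge 2$. It also holds for the Brian\c{c}on--Speder family
$$x_1^5+tx_1x_2^6+x_2^7x_3+x_3^{15},$$
where $a=(3,2,1)$ and $d=15$. It continues to hold if we add cubes, fifth powers and fifteenth powers of new variables.

For $a=(3,1,1,1)$, singularities of type $(a,d)$ exist when $d \equiv 0$ or $1$ modulo $3$. The first case is covered by (1). The second, represented by $x_1^kx_2+x_2^{d}+x_3^{d}+x_4^{d}$ with $d=3k+1$, is covered by (2) when $k$ is large.
\end{ex}

\begin{ex}
Let $2 \le k<l$, and consider
$$F=(tz+xy)^k+z^l+x^{2l}+y^{2l}.$$
For small $t \neq 0$ put $u=tz+xy$, and give $u,x,y$ the weights $\frac{1}{k},\frac{1}{2l},\frac{1}{2l}$. Then $F_t$ is semiquasihomogeneous, with principal part $u^k+(-xy/t)^l+x^{2l}+y^{2l}$. The limit algebra is $\bC[x,y,z,u]/(xy)$, so the valuation does not extend. Here
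$$\mu(F_t)=(k-1)(2l-1)^2, \qquad \mu(F_0)=(l-1)(4l(k-1)+1)=\mu(F_t)+l-k,$$
while the log canonical threshold is $\frac{1}{k}+\frac{1}{l}$ for all small $t$. Thus the weighted blowup can be lost when the threshold is constant and the Milnor number jumps by only one.
\end{ex}

\begin{ex}\label{ex-morse}
Let $F=x_1x_3+x_2^2$, and put
$$y_1=x_1-2t^{-1}x_2x_3-t^{-2}x_3^3, \qquad y_2=x_2+t^{-1}x_3^2, \qquad y_3=x_3.$$
Then $F=y_1y_3+y_2^2$. With $a=(5,3,1)$ and $d=6$, the pair $(v_y,F)$ satisfies the three conditions of \ref{degen}, although $d<2a_1$. Reducing $ty_2$ modulo $t$ shows that $x_3^2 \in W_3$. So the class of $x_3$ is a nonzero nilpotent element of the limit algebra, and $v_y$ does not extend.
\end{ex}

\end{document}
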